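# Sheaf representation in every variety of rigs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Menni and Zuluaga Botero proved that every rig in the variety defined by $1+x=1$ is, functorially, the rig of global sections of a sheaf of local rigs in that variety. We prove the same theorem for every variety of commutative rigs, and we allow identities with coefficients in an arbitrary base rig. The obstacle is that ordinary localization does not preserve rig identities. We construct a modified localization that preserves all of them and still satisfies gluing. We also determine the varieties whose positive members are all representable by really local rigs, and we answer a question of the three authors about the image of their representation.

## 1. Introduction

### Definitions

A *rig* is a commutative semiring with $0$ and $1$. Modules over rigs are commutative monoids with a scalar action, and ideals are submodules. We write $x\le y$ if $x+w=y$ for some $w$. A rig is

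- *local* if its non-units form a proper ideal;
- *positive* if $1+x$ is a unit for every $x$;
- *really local* (Lawvere) if it is local and positive;
- *integral* if $1+x=1$ for every $x$.

Thus an integral rig is really local if and only if it is local.

Fix a rig $K$. A *$K$-rig* is a rig with a homomorphism from $K$. A *variety of $K$-rigs* is a class defined by a set of identities $p=q$, where $p,q$ are polynomials over $K$. Varieties of rigs are the case $K=\mathbb N$.

Let $\mathcal V$ be a class of $K$-rigs, regarded as a full subcategory. A *local $\mathcal V$-space* is a topological space $X$ with a sheaf of $K$-rigs $\mathcal O$ such that every $\mathcal O(U)$ lies in $\mathcal V$ and every stalk is local. If $\mathcal V$ is a variety, the stalks also lie in $\mathcal V$. Morphisms are defined as for locally ringed spaces, so the maps on stalks reflect units.

For $g\in\mathcal O(U)$, let $U_g$ be the open set on which the germ of $g$ is a unit. Call $(X,\mathcal O)$ *coherent* if $X$ is spectral and $U_g$ is compact whenever $U$ is compact open. Let $\mathfrak I_{\mathcal V}$ be the opposite of the category of coherent local $\mathcal V$-spaces and morphisms whose underlying maps are spectral. Global sections give a functor
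$$\Gamma:\mathfrak I_{\mathcal V}\longrightarrow\mathcal V .$$

For the variety $\mathbf{iRig}$ of integral rigs, Stone duality identifies $\mathfrak I_{\mathcal V}$ with the category $\mathfrak I$ of [2, §9]. The map called $\chi$ there is $g\mapsto U_g$.

### What was known

There are two basic representation theorems.

1. **Integral rigs.** Castiglioni, Menni and Zuluaga Botero [2, Theorem 11.3] proved that $\Gamma:\mathfrak I\to\mathbf{iRig}$ has a fully faithful left adjoint. Their localizations are quotients, obtained by forcing an element to equal $1$, so the result passes to subvarieties of $\mathbf{iRig}$. Related spectra appear earlier in Takagi [12].

2. **All rigs.** Grothendieck's construction extends to rigs: every rig is the rig of global sections of its Zariski structure sheaf. This is due to Chermnykh [3]; see [5] for a recent functorial account. The result passes to varieties closed under ordinary localization.

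General theories of spectra [4, 11] construct adjoints to global sections in many settings, but invertibility of the unit requires an additional descent property. The geometry of particular categories of rigs is developed in [7, 9, 10], and semiring schemes are studied in [5, 8]. I know of no earlier representation theorem for an arbitrary variety of rigs.

The Zariski sheaf does not provide one. Let $A$ be the integral rig of ideals of $\mathbb Z$. Every prime ideal of $A$ omits $2\mathbb Z$ or $3\mathbb Z$. Hence every Zariski stalk contains a fractional ideal $x=\frac12\mathbb Z$ or $x=\frac13\mathbb Z$, and $1+x\neq1$ for this element.

Now fix $n\ge2$ and consider the varieties
$$1+nx=1\qquad\text{and}\qquad n+x=n .$$
Each contains $A$ and none of its Zariski stalks. Neither is contained in $\mathbf{iRig}$: the first contains all $\mathbb Z/n$-algebras, and the second contains $\mathbb N/(n=n+1)$. Neither of the two theorems above covers them.

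### Results

**Theorem A.** *Let $K$ be any rig and $\mathcal V$ any variety of $K$-rigs. Then $\Gamma:\mathfrak I_{\mathcal V}\to\mathcal V$ has a fully faithful left adjoint $\operatorname{Spec}_{\mathcal V}$. More precisely, for $A\in\mathcal V$:*

1. *The space $\operatorname{Spec}_{\mathcal V}A$ is a subspace of the prime spectrum of $A$ containing every maximal ideal.*
2. *The rig of sections over the basic open set $D(f)$ is the universal $A$-rig in $\mathcal V$ in which $f$ is a unit. In particular, the rig of global sections is $A$.*
3. *For every local $\mathcal V$-space $Y$, coherent or not, morphisms $Y\to\operatorname{Spec}_{\mathcal V}A$ correspond bijectively to $K$-homomorphisms $A\to\mathcal O_Y(Y)$.*

The main theorem of [2] is the case of the single identity $1+x=1$. The Grothendieck–Chermnykh theorem is the case of no identities. Taking $K=A$ gives the following.

**Corollary.** *Every rig $A$ is the rig of global sections of a sheaf of local $A$-rigs on a spectral space, such that every stalk satisfies all polynomial identities with coefficients in $A$ that hold in $A$.*

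One can also ask for really local stalks without assuming integrality. A rig with such a representation must be positive, because local inverses glue. Write $\mathcal V^+$ for the class of positive members of $\mathcal V$.

**Theorem B.** *For a variety $\mathcal V$ of rigs, the following are equivalent.*

1. *$\mathcal V$ is not the variety of all rigs.*
2. *$\Gamma:\mathfrak I_{\mathcal V^+}\to\mathcal V^+$ has a fully faithful left adjoint.*
3. *Every member of $\mathcal V^+$ is the rig of global sections of a sheaf with really local stalks on some topological space.*

For the variety $1+1=1$, the positive rigs are the hard idempotent semirings of [5], and our space is the spectrum of prime kernels studied there. I claim no novelty for that special case.

At the end of [2, §11] the authors ask whether $\Gamma$ is an equivalence on the full subcategory of $\mathfrak I$ where $\chi$ is a *reticulation*, that is, a universal map to a distributive lattice. Call a local $\mathcal V$-space *affine* if it is isomorphic to some $\operatorname{Spec}_{\mathcal V}A$.

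**Theorem C.** *The answer to this question is no. However, for every variety $\mathcal V$ of integral rigs, $\Gamma$ is an equivalence on the full subcategory of $\mathfrak I_{\mathcal V}$ consisting of the spaces that have an affine open cover.*

### Method

Given $a+b=1$ in a rig $A$, we construct quotients of $A[a^{-1}]$ and $A[b^{-1}]$ using formal convex combinations. These quotients retain enough information to recover $A$ by gluing (Proposition 2.3), and they satisfy every identity of $A$ (Proposition 3.1). These two propositions are the main new ingredients. The construction of the spectrum then follows Grothendieck's pattern.

## 2. A modified localization

Let $P$ be the subrig of the polynomial ring $\mathbb Z[s]$ generated by $s$ and $t=1-s$. Put
$$J=\{u\in P:1-u\in P\}.$$
The set $J$ contains $s$ and $t$. It is closed under $u\mapsto1-u$, and under products because $1-uv=(1-u)+u(1-v)$. In this section, subtraction takes place only among scalars, in $\mathbb Z[s]$.

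We use Pólya's theorem [6, Theorem 56]: if a real homogeneous polynomial $G(S,T)$ is strictly positive on $\{S,T\ge0,\ S+T=1\}$, then $(S+T)^nG$ has non-negative coefficients for large $n$.

**Lemma 2.1.**

(a) *If $a+b=1$ in a rig $A$, there is a unique homomorphism $P\to A$ with $s\mapsto a$ and $t\mapsto b$.*

(b) *If $g\in P$ and $g<1$ on the real interval $[0,1]$, then $g\in J$.*

(c) *If $c\in P$, then $s^ltc\in J$ for all large $l$.*

*Proof.* (a) Suppose that $F,G\in\mathbb N[S,T]$ satisfy $F(s,t)=G(s,t)$. Multiply their monomials by powers of $S+T$ to make both polynomials homogeneous of the same degree $n$. This changes neither their values at $(s,t)$ nor their values at $(a,b)$. The elements $s^it^{n-i}$ are linearly independent, so the two homogeneous polynomials coincide. Hence $F(a,b)=G(a,b)$.

(b) Write $1-g=G(s,t)$ with $G$ homogeneous and with integer coefficients. Pólya's theorem gives $1-g\in P$.

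(c) The polynomials $s^lt$ tend to zero uniformly on $[0,1]$. Apply (b). ∎

Let $M$ be a $P$-module. For $x,y\in M$ and $u\in J$, define
$$[x,y]_u=(1-u)x+uy,\qquad N(x,y)=\{u\in J:[x,y]_u=x\}.$$
The usual identities for convex combinations hold:
$$[x,[x,y]_u]_v=[x,y]_{uv},\qquad [[x,y]_u,y]_v=[x,y]_{1-(1-u)(1-v)}.\tag{1}$$
They imply
$$u\in N(x,y),\ v\in J\ \Longrightarrow\ uv\in N(x,y),\tag{2}$$
$$u,v\in N(x,y)\ \Longrightarrow\ 1-(1-u)(1-v)\in N(x,y).\tag{3}$$

For $u\in J$, define
$$x\sim_u y\quad\Longleftrightarrow\quad u^n\in N(x,y)\cap N(y,x)\ \text{ for some } n .$$
By (2), the condition then holds for all large $n$.

**Lemma 2.2.** *Let $u,v\in J$.*

(a) *The relation $\sim_u$ is a module congruence, is preserved by linear maps, and is contained in $\sim_{uv}$. On a $P$-rig it is a rig congruence.*

(b) *If $ux\sim_u uy$, then $x\sim_u y$.*

(c) *If $m+u^lx=m+u^ly$ for some $l$, then $m+x\sim_u m+y$.*

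*Proof.* (a) Reflexivity and symmetry are clear. For transitivity, suppose $w\in N(x,y)\cap N(y,z)$. Then
$$\begin{aligned}
x&=(1-w)x+w(1-w)y+w^2z\\
&=w(1-w)x+(1-w)[x,y]_w+w^2z\\
&=(1-w^2)x+w^2z .
\end{aligned}$$
Thus $w^2\in N(x,z)$. Applying this in both directions, with $w=u^n$, proves transitivity.

We have $N(x,y)\subseteq N(x+z,y+z)$, and $N(x,y)\subseteq N(hx,hy)$ for every linear map $h$. Multiplication by a scalar, or by an element of a $P$-rig, is linear. This proves the congruence statements. The inclusion in $\sim_{uv}$ follows from (2).

(b) If $u^n\in N(ux,uy)$, then $u[x,y]_{u^n}=ux$. By (1),
$$[x,y]_{u^{n+1}}=(1-u)x+u[x,y]_{u^n}=x .$$
The same holds with $x$ and $y$ exchanged.

(c) We have
$$[m+x,m+y]_{u^l}=(1-u^l)x+(m+u^ly)=(1-u^l)x+(m+u^lx)=m+x,$$
and symmetrically. ∎

Define
$$M\langle u\rangle=(M/{\sim_u})[u^{-1}],$$
where square brackets denote ordinary localization. By Lemma 2.2(b),
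$$x/u^k=y/u^k\ \text{ in }M\langle u\rangle\quad\Longleftrightarrow\quad x\sim_u y\ \text{ in }M.\tag{4}$$
The construction is functorial and sends $P$-rigs to $P$-rigs. By (4), it preserves injections. There are natural maps $M\to M\langle u\rangle\to M\langle uv\rangle$.

We shall also need that
$$\sim_u\ \text{ is equality on }M\langle u\rangle.\tag{5}$$
Indeed, suppose $x/u^k\sim_u y/u^k$. By (4), $x\sim_u[x,y]_{u^n}$ in $M$ for some $n$. The first identity in (1) then gives $x=[x,y]_{u^{n+j}}$ for some $j$. By symmetry $x\sim_u y$, which proves (5).

**Proposition 2.3 (gluing).** *For every $P$-module $M$, the canonical map*
$$M\longrightarrow M\langle s\rangle\times_{M\langle st\rangle}M\langle t\rangle$$
*is bijective.*

*Proof.* **Injectivity.** Suppose $x\sim_s y$ and $x\sim_t y$. Choose $n\ge1$ with $s^n,t^n\in N(x,y)\cap N(y,x)$, and put
$$w=(1-s^n)(1-t^n)\in J .$$
Repeated use of (3) gives $1-w^k\in N(x,y)$ for all $k\ge1$.

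Since $1-t^n=s(1+t+\dots+t^{n-1})$, we can write $w^n=s^nc$ with $c\in P$. On $[0,1]$ we have $0\le w<1$, so $w^jc\in J$ for large $j$ by Lemma 2.1(b). For $k=n+j$, (2) gives $w^k=s^n(w^jc)\in N(y,x)$. Therefore
$$x=[x,y]_{1-w^k}=[y,x]_{w^k}=y .$$

**Surjectivity.** Write an element of the fibre product as $(x/s^k,\,y/t^k)$. Put $x'=t^kx$ and $y'=s^ky$. By (4), some $v=(st)^n$ lies in $N(x',y')\cap N(y',x')$. In particular,
$$(1-v)t^kx+vx'=(1-v)t^kx+vy' .$$
Since $(1-v)t^k\in J$, we may add $(1-(1-v)t^k)x$ to both sides. This gives
$$x+vx'=x+vy' .\tag{6}$$
Symmetrically, $y+vy'=y+vx'$.

Put $r=k+n+1$. Split the binomial expansion into two halves:
$$1=(s+t)^{2r-1}=s^rc+t^rd,\qquad c,d\in P .$$
Then $s^{2r-1}\le s^rc$ and $t^{2r-1}\le t^rd$ in $P$. Define
$$z=s^{n+1}c\,x+t^{n+1}d\,y .$$
With $m=s^rc\,x$, we have
$$x=m+t^{n+1}d\,x',\qquad s^kz=m+t^{n+1}d\,y' .\tag{7}$$

By Lemma 2.1(c), choose $j$ with $s^jtd\in J$. Then $h=s^{2r-1+j}td$ satisfies $h\le s^rc$ in $P$. Multiply (6) by $h$ and add $(s^rc-h)x$. With $l=2r-1+j+n$, the result is
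$$m+s^l\,t^{n+1}d\,x'=m+s^l\,t^{n+1}d\,y' .$$
By Lemma 2.2(c) and (7), $x\sim_s s^kz$. The symmetric argument gives $y\sim_t t^kz$. Thus $z$ maps to the given pair. ∎

If $A$ is a ring and $s$ acts as $a$, then $A\langle s\rangle=A[a^{-1}]$, and Proposition 2.3 is classical Zariski gluing. In general it takes the place of the pushout-pullback lemma [2, Lemma 4.2].

## 3. Preservation of identities

**Proposition 3.1.** *Let $A$ be a $P$-rig and $u\in J$. If $p,q\in A[X_1,\dots,X_n]$ define the same function on $A^n$, then they define the same function on $A\langle u\rangle^n$.*

Step 1 below is a version of the classical argument for localizing integer-valued polynomials [1, Chapter I], and it would suffice for rings. Steps 2 and 3 remove the need for additive cancellation.

*Proof.* By restricting scalars along the homomorphism $P\to P$ with $s\mapsto u$, we may assume $u=s$. Put
$$B=A\langle s\rangle,\qquad Q=P[s^{-1}]\subseteq R=\mathbb Z[s,s^{-1}].$$
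Then $B$ is a $Q$-rig, and $R=Q-Q$.

Any tuple in $B^n$ has the form $\sigma^{-1}\mathbf x$, with $\mathbf x\in A^n$ and $\sigma=s^k$ for some $k\ge1$. Write
$$p(T\mathbf x)=\sum_{i=0}^dp_iT^i,\qquad q(T\mathbf x)=\sum_{i=0}^dq_iT^i,\qquad p_i,q_i\in A .$$
Define $Q$-linear maps $\phi,\psi:Q^{d+1}\to B$ by $\phi(w)=\sum w_ip_i$ and $\psi(w)=\sum w_iq_i$. Put $\nu(r)=(1,r,\dots,r^d)$. We must prove that $\phi$ and $\psi$ agree at $\nu(\sigma^{-1})$.

By hypothesis they agree at $\nu(r)$ for all $r\in P$. Hence they agree on the $Q$-submodule $E$ generated by these vectors. The set $\Lambda=E-E$ is an $R$-submodule of $R^{d+1}$.

**Step 1: $\nu(\sigma^{-1})\in\Lambda$.** Expand
$$\prod_{i=0}^d(T-\sigma^i)=\sum_{j=0}^{d+1}c_jT^j .$$
Then $\sum_jc_j\,\nu(\sigma^{j-1})=0$, because its $i$-th coordinate is $\sigma^{-i}\sum_jc_j\sigma^{ij}=0$. The coefficient $c_0$ is a unit of $R$, and the terms with $j\ge1$ lie in $\Lambda$. This proves the claim.

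**Step 2: there are $r\in1+P$ and $w\in Q^{d+1}\cap\Lambda$ with**
$$\nu(\sigma^{-1})=\nu(r)+tw .\tag{8}$$
The submodules $\Lambda_e=\{y\in R^{d+1}:t^ey\in\Lambda\}$ form an ascending chain. Since $R$ is Noetherian, $\Lambda_e=\Lambda_{e+1}$ for some $e$. Put
$$r=\sum_{j=0}^e(1-\sigma)^j\in1+P .$$
Since $1-\sigma\in tP$, we have
$$\sigma^{-1}=r+(1-\sigma)^{e+1}\sigma^{-1}\in r+t^{e+1}Q .$$
Taking powers gives $\nu(\sigma^{-1})=\nu(r)+t^{e+1}y$ with $y\in Q^{d+1}$. By Step 1, $y\in\Lambda_{e+1}=\Lambda_e$. So $w=t^ey$ has the required properties.

**Step 3: absorbing the error.** Since $w\in E-E$, there is $\lambda\in E$ with $w+\lambda\in E$. The maps $\phi$ and $\psi$ agree at both $\lambda$ and $w+\lambda$, so
$$\phi(w)+\phi(\lambda)=\psi(w)+\phi(\lambda).\tag{9}$$
By Lemma 2.1(c), all coordinates of $s^lt\lambda$ lie in $J$ for large $l$. All coordinates of $\nu(r)$ lie in $1+P$. Hence, for such an $l$,
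$$\nu(r)=s^lt\lambda+\rho\qquad\text{with }\rho\in Q^{d+1}.$$

Put $m=\phi(\nu(r))=\psi(\nu(r))$. Multiply (9) by $s^lt$ and add $\phi(\rho)$. This gives
$$m+s^l\,t\phi(w)=m+s^l\,t\psi(w).$$
By Lemma 2.2(c) and (5), $m+t\phi(w)=m+t\psi(w)$ in $B$. By (8), this is the required equality. ∎

## 4. The spectrum, and the proof of Theorem A

To treat Theorems A and B together, call a class $\mathcal V$ of $K$-rigs *admissible* if it has the following three properties.

- **(A1)** It is closed under isomorphisms and under limits of $K$-rigs.
- **(A2)** For $A\in\mathcal V$ and $f\in A$, there is a map $A\to A_f$ in $\mathcal V$ that is universal among maps in $\mathcal V$ making $f$ a unit. Every element of $A_f$ is a unit times the image of an element of $A$.
- **(A3)** For every $A\in\mathcal V$, every homomorphism $P\to A$ and every $u\in J$, the $K$-rig $A\langle u\rangle$ lies in $\mathcal V$.

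**Lemma 4.1.** *Every variety of $K$-rigs is admissible.*

*Proof.* Property (A1) is clear. For (A2), take the quotient of $A[f^{-1}]$ by the congruence generated by all instances of the defining identities. Property (A3) follows from Proposition 3.1. ∎

We now prove all assertions of Theorem A for an arbitrary admissible class $\mathcal V$. Fix $A\in\mathcal V$. The universal property gives $A_1=A$ and $(A_f)_g=A_{fg}$. It also shows that there is at most one $A$-homomorphism from $A_f$ to any $A$-rig in $\mathcal V$.

### Binary descent

**Lemma 4.2.** *Suppose $a+b=1$ in $A$.*

(a) *The map $A\to A_a\times_{A_{ab}}A_b$ is bijective.*

(b) *If an ideal $I\subseteq A$ generates the unit ideal in both $A_a$ and $A_b$, then $I=A$.*

*Proof.* Make every $A$-rig a $P$-rig by $s\mapsto a$, $t\mapsto b$. By (A3), there are compatible $A$-homomorphisms
$$A_a\to A\langle s\rangle,\qquad A_b\to A\langle t\rangle,\qquad A_{ab}\to A\langle st\rangle .$$

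(a) Injectivity follows from Proposition 2.3. Let $(\xi,\eta)$ belong to the fibre product. By the same proposition, some $z\in A$ has the same image as $\xi$ in $A\langle s\rangle$ and the same image as $\eta$ in $A\langle t\rangle$.

Put $C=A_a$. To prove $z=\xi$ in $C$, it suffices by Proposition 2.3 to compare their images in $C\langle s\rangle$ and $C\langle t\rangle$. Both of these rigs lie in $\mathcal V$.

By uniqueness, the map $C\to C\langle s\rangle$ is the composite $A_a\to A\langle s\rangle\to C\langle s\rangle$. So $z$ and $\xi$ agree in $C\langle s\rangle$.

The map $C\to C\langle t\rangle$ factors through $A_{ab}$. The image of $\xi$ is therefore the image of $\eta$ under the unique $A$-homomorphism $A_b\to C\langle t\rangle$. That homomorphism factors through $A\langle t\rangle$, so this image is also the image of $z$.

Thus $z=\xi$ in $A_a$. Symmetrically, $z=\eta$ in $A_b$.

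(b) For $u\in\{s,t,st\}$, the module $I\langle u\rangle$ embeds in $A\langle u\rangle$ as the ideal generated by $I$. By hypothesis, each of these ideals contains $1$. Proposition 2.3, applied to $I$, gives $z\in I$ with image $1$ in both $A\langle s\rangle$ and $A\langle t\rangle$. Applied to $A$, it gives $z=1$. ∎

### The space

Call a prime ideal $\mathfrak p\subset A$ a *$\mathcal V$-prime* if
$$\mathfrak pA_f\ne A_f\qquad\text{for every }f\notin\mathfrak p .$$
Let $X$ be the set of $\mathcal V$-primes. Give it the topology with basis $D(f)=\{\mathfrak p\in X:f\notin\mathfrak p\}$. We have $D(1)=X$ and $D(f)\cap D(g)=D(fg)$.

**Lemma 4.3.**

(a) *The inverse image of a $\mathcal V$-prime under a map in $\mathcal V$ is a $\mathcal V$-prime.*

(b) *Every maximal ideal is a $\mathcal V$-prime.*

(c) *$D(f)\subseteq\bigcup_iD(g_i)$ if and only if the $g_i$ generate the unit ideal of $A_f$.*

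(d) *Each $D(f)$ is compact, and $X$ is spectral.*

*Proof.* (a) Let $h:A\to B$ be the map, and let $\mathfrak p=h^{-1}(\mathfrak q)$ for a $\mathcal V$-prime $\mathfrak q$. If $f\notin\mathfrak p$, the induced map $A_f\to B_{h(f)}$ sends $\mathfrak pA_f$ into the proper ideal $\mathfrak qB_{h(f)}$.

(b) Let $\mathfrak m$ be maximal. For $f\notin\mathfrak m$ there is an equation $cf+b=1$ with $b\in\mathfrak m$. Multiplying two such equations shows that $\mathfrak m$ is prime. If $\mathfrak mA_f=A_f$, then $\mathfrak m$ generates the unit ideal in both $A_{cf}$ and $A_b$. This contradicts Lemma 4.2(b).

(c) If the $g_i$ generate the unit ideal of $A_f$, no member of $D(f)$ can contain them all. Otherwise they lie in a maximal ideal of $A_f$. By (a) and (b), its inverse image is a point of $D(f)$ outside every $D(g_i)$.

(d) Compactness follows from (c), and $X$ is clearly $T_0$. It remains to find generic points. Let $Z$ be an irreducible closed set and put $\mathfrak p=\bigcap_{\mathfrak q\in Z}\mathfrak q$. Then $f\notin\mathfrak p$ if and only if $D(f)$ meets $Z$, so irreducibility makes $\mathfrak p$ prime. For $f\notin\mathfrak p$, choose $\mathfrak q\in Z\cap D(f)$. Then $\mathfrak pA_f\subseteq\mathfrak qA_f\ne A_f$. Thus $\mathfrak p\in X$, and its closure is $Z$. ∎

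### The sheaf

By Lemma 4.3(c), $D(g)\subseteq D(f)$ exactly when $f$ is a unit in $A_g$. Hence $D(f)\mapsto A_f$ defines a presheaf $\mathcal O$ on the basis, with the unique $A$-homomorphisms as restriction maps.

**Lemma 4.4.** *This presheaf extends to a sheaf on $X$, and $(X,\mathcal O)$ is a coherent local $\mathcal V$-space.*

*Proof.* The basic open sets are compact and closed under finite intersections. It therefore suffices to check the sheaf condition for finite covers $D(f)=\bigcup_{i=1}^nD(g_i)$. We use induction on $n$, simultaneously for all $f$. If $n=0$, then $A_f$ is trivial by Lemma 4.3(c), as required.

Let $n\ge1$. Write $1=\sum c_ig_i$ in $A_f$, and put $a=c_1g_1$ and $b=\sum_{i>1}c_ig_i$. By (A2), these are unit multiples of the images of some $a',b'\in A$. Put $U=D(fa')$ and $V=D(fb')$. Lemma 4.3(c) gives
$$U\cup V=D(f),\qquad U\subseteq D(g_1),\qquad V\subseteq\bigcup_{i>1}D(g_i).$$
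For every basic open $W\subseteq D(f)$, Lemma 4.2(a), applied to $\mathcal O(W)$, gives the sheaf condition for the cover $\{W\cap U,W\cap V\}$.

Let $\xi_i\in\mathcal O(D(g_i))$ be a compatible family. By induction, the restrictions of the $\xi_i$ with $i>1$ glue uniquely to $\xi_V\in\mathcal O(V)$. The uniqueness part of the induction hypothesis, applied to $V\cap D(g_1)$, shows that $\xi_V$ agrees with $\xi_1$ there. Hence $\xi_1|_U$ and $\xi_V$ glue to some $\xi\in A_f$.

This section agrees with $\xi_i$ on both $D(g_i)\cap U$ and $D(g_i)\cap V$, and so on $D(g_i)$. It is unique because its restrictions to $U$ and $V$ are determined. This completes the induction.

The sections over an arbitrary open set form a limit of rigs $A_f$, so they lie in $\mathcal V$ by (A1).

By Lemma 4.3(c), the germ of $g\in A$ at $\mathfrak p$ is a unit exactly when $g\notin\mathfrak p$. In particular, the stalks are nontrivial. If $x\in A_f$ is a unit multiple of $x'\in A$, then the set on which $x$ is invertible is $D(fx')$. This set is compact, which proves coherence.

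Finally, suppose a sum of two germs at $\mathfrak p$ is a unit. They have representatives $x,y\in A_f$, with $f\notin\mathfrak p$, such that $x+y$ is a unit. The corresponding elements $x',y'\in A$ generate the unit ideal of $A_f$. Hence $\mathfrak p\in D(x')\cup D(y')$, and one of the two germs is a unit. So the stalks are local. ∎

Define $\operatorname{Spec}_{\mathcal V}A=(X,\mathcal O)$. We have proved parts 1 and 2 of Theorem A.

### The universal property

Let $Y$ be a local $\mathcal V$-space and $h:A\to\mathcal O_Y(Y)$ a $K$-homomorphism. Local inverses are unique and therefore glue, so $h(f)$ is a unit on $Y_{h(f)}$. Thus $h$ induces unique $A$-homomorphisms
$$h_f:A_f\longrightarrow\mathcal O_Y(Y_{h(f)}).$$

For $y\in Y$, put
$$\varphi(y)=\{f\in A:h(f)_y\text{ is not a unit}\}.$$
This is a prime ideal because $\mathcal O_{Y,y}$ is local. If $f\notin\varphi(y)$, the map $A_f\to\mathcal O_{Y,y}$ sends $\varphi(y)A_f$ into the non-units. Hence $\varphi(y)$ is a $\mathcal V$-prime.

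We have $\varphi^{-1}(D(f))=Y_{h(f)}$. So $\varphi:Y\to X$ is continuous, and it is spectral if $Y$ is coherent. By uniqueness, the $h_f$ commute with restrictions and define a map $\mathcal O\to\varphi_*\mathcal O_Y$. The maps on stalks reflect units, because every germ of $\mathcal O$ is a unit times the germ of an element of $A$. We have obtained a morphism inducing $h$.

Conversely, for any morphism inducing $h$, reflection of units forces the underlying map to be $\varphi$. The universal property of $A_f$ then forces the maps on sections to be the $h_f$.

This proves part 3. In particular, $\operatorname{Spec}_{\mathcal V}$ is left adjoint to $\Gamma:\mathfrak I_{\mathcal V}\to\mathcal V$. The unit $A\to A_1$ is an isomorphism, so the left adjoint is fully faithful. Theorem A is proved, and its conclusions hold for every admissible class. ∎

By uniqueness of adjoints, $\operatorname{Spec}_{\mathbf{iRig}}$ is the representation constructed in [2].

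## 5. Proof of Theorem B

**(1) implies (2).** The variety $\mathcal V$ satisfies an identity between two distinct polynomials over $\mathbb N$. Evaluating at suitable natural numbers gives an identity $m=m+d$ with $d\ge1$. If $n\ge m$ is a positive multiple of $d$, then $n=2n$ holds in $\mathcal V$. In a positive rig $n$ is a unit. Hence addition is idempotent in every member of $\mathcal V^+$.

We show that $\mathcal V^+$ is admissible. Property (A1) holds because inverses are unique and are preserved by homomorphisms.

For (A2), let $A\in\mathcal V^+$ and $f\in A$. Consider the multiplicative set
$$S=\{f^k+x:k\ge0,\ x\in A\}.$$
The rig $S^{-1}A$ is positive, since $1+y/z=(z+y)/z$ and $z+y\in S$ whenever $z\in S$. Any map to a positive rig that inverts $f$ also inverts $f^k+x=f^k(1+xf^{-k})$. So we can take $A_f$ to be the quotient of $S^{-1}A$ by the identities of $\mathcal V$. Quotients of positive rigs are positive.

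For (A3), let $a,b\in A$ be the images of $u$ and $1-u$. From $a+b=1$ and idempotence we get $1+a=1+b=1$. Therefore
$$[1,a]_u=b+a^2=b(1+a)+a^2=b+a(a+b)=1,\qquad [a,1]_u=a(b+1)=a .$$
Thus $a\sim_u1$. So $A\langle u\rangle$ is a quotient of $A$ and lies in $\mathcal V^+$. Section 4 now gives (2).

**(2) implies (3).** The unit of the adjunction is invertible. The stalks of a local $\mathcal V^+$-space are local and positive, hence really local.

**(3) implies (1).** We exhibit a positive rig with no such representation. Let
$$A=\{g\in\mathbb Q(x): g\text{ has no pole at }0\text{ or }1,\ \ g(0)\ge0,\ \ g(1)\ge0\}.$$
This rig is positive. It contains $a=x$, $b=1-x$ and $c=-ab$. Neither $a$ nor $b$ is a unit of $A$.

Suppose $A=\mathcal O(Y)$ for a sheaf with really local stalks. Since $a+b=1$, we have $Y=Y_a\cup Y_b$. At a point of $Y_a\cap Y_b$, positivity would make $ab+c=0$ a unit. So the union is disjoint.

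The section equal to $1$ on $Y_a$ and $0$ on $Y_b$ is an idempotent of $A\subseteq\mathbb Q(x)$, and so equals $0$ or $1$. As the stalks are nontrivial, $Y=Y_b$ or $Y=Y_a$. Then $b$ or $a$ is a unit of $A$, a contradiction. ∎

## 6. Proof of Theorem C

**The counterexample.** We use the notation of [2, §§8–9]. Let $D$ be the chain $\bot<m<\top$. The sheaf $\Lambda_D$ assigns to $d\in D$ the lattice of elements below $d$, with restriction given by meets. Let $B=\{0<\varepsilon<1\}$ be the integral rig with addition $\max$ and $\varepsilon^2=0$. Define a presheaf on $D$ by
$$F(\top)=D,\qquad F(m)=B,\qquad F(\bot)=\{0\},$$
where the restriction $D\to B$ sends $\bot$ to $0$ and sends $m,\top$ to $1$. It is a sheaf, because every nonempty finite cover in a chain contains the element being covered.

Define $\chi:F\to\Lambda_D$ to be the identity at $\top$. At $m$, let it send $0,\varepsilon$ to $\bot$ and $1$ to $m$. This is a natural rig map that reflects units, so $(D,F)\in\mathfrak I$. Each component is the universal map to a distributive lattice, so $\chi$ is a reticulation.

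Both $(D,F)$ and $(D,\Lambda_D)$ therefore belong to the subcategory in question. The morphism
$$(\mathrm{id}_D,\chi):(D,F)\longrightarrow(D,\Lambda_D)$$
is not invertible, but $\Gamma$ sends it to the identity of $D$. Hence the restriction of $\Gamma$ is not an equivalence.

**The equivalence.** Let $\mathcal V$ be a variety of integral rigs. By Theorem A, it suffices to show that a spectral local $\mathcal V$-space with an affine open cover is affine. We use three facts about a rig $A\in\mathcal V$.

- The open subspace $D(f)$ is $\operatorname{Spec}_{\mathcal V}A_f$, since the two have the same universal property.
- We have $D(f)\cup D(g)=D(f+g)$, since the stalks are really local. So every compact open set is basic.
- By [2, Lemma 3.4], $A_f$ is the quotient of $A$ that identifies $x$ and $y$ when $f^nx\le y$ and $f^ny\le x$ for some $n$.

By compactness and induction, it suffices to treat $X=U\cup V$, where $U=\operatorname{Spec}_{\mathcal V}B$, $V=\operatorname{Spec}_{\mathcal V}C$, and $U\cap V$ is compact. Write $U\cap V=D(b)=D(c)$ with $b\in B$ and $c\in C$. Put
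$$E=\mathcal O(U\cap V)=B_b=C_c,\qquad A=\mathcal O(X)=B\times_EC .$$
The elements $e=(1,c)$ and $f=(b,1)$ of $A$ satisfy $e+f=1$, $X_e=U$ and $X_f=V$.

The projection $A\to B$ sends $e$ to $1$, and it is surjective because $C\to E$ is. If $(x,y)$ and $(x,y')$ lie in $A$, then $c^ny\le y'$ and $c^ny'\le y$ for some $n$. Hence $e^n(x,y)\le(x,y')$ and $e^n(x,y')\le(x,y)$. It follows that $B=A_e$, and symmetrically $C=A_f$.

The canonical morphism $X\to\operatorname{Spec}_{\mathcal V}A$ is therefore an isomorphism over each member of the cover $\{D(e),D(f)\}$. So it is an isomorphism. ∎

## 7. Limits of Theorem A

**Varieties cannot be replaced by quasivarieties.** Consider the commutative rings satisfying $xy=1\Rightarrow x^2=1$. This class contains $\mathbb Z$. In a local ring, $2$ or $3$ is a unit, so every local member of the class satisfies $24=0$. Thus $\mathbb Z$ does not embed in a product of local members.

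**Commutativity cannot be dropped, even for $1+x=1$.** In a possibly noncommutative local integral semiring, $a+b=1$ forces $a=1$ or $b=1$, and hence $ab=ba$. The implication $a+b=1\Rightarrow ab=ba$ passes to semirings of global sections. It fails in the semiring of two-sided ideals of the upper triangular $2\times2$ matrices over a field, with $a$ and $b$ the two maximal ideals.
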